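\documentclass[12pt]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\title{Robust Regulation by Minimum Piece Rates:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durandard and Ghersengorin show that a regulator who does not know a firm's technology minimises worst-case regret by imposing a minimum piece rate. We give a short, self-contained proof of their theorem. The upper bound follows from integrating the firm's option to offer a linear contract over a fixed interval of slopes. The lower bound uses one effort-cost curve, shifted by a constant, against every regulation.
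\end{abstract}

\noindent Guaranteeing a worker a share of his output has a benefit and a cost. Where production goes ahead, the guarantee protects his pay and his incentives. Where the firm can no longer cover her costs, it destroys the surplus. \citet{DG} resolve this trade-off for a regulator who does not know the technology, may forbid any contracts, and minimises worst-case regret. If the worker's surplus has weight $\alpha\geq1$ relative to profit, it is optimal to require that he receive at least the share $(\alpha-1)/(2\alpha-1)$ of output, and to require nothing else.

Their proof, the only one we know of, rests on eight lemmas. For the lower bound, it builds three families of technologies, optimises within each, and compares the results. For the upper bound, it treats hiring and exit separately. Each case constructs a possibly infinite chain of deviations by the worker and then optimises the resulting estimate. The hiring case also needs a preliminary reduction to special technologies.

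We prove the same statement (Theorem~\ref{thm:main}) in under two pages. The main change is to work with the worker's payoff as a function of the piece rate, in place of his set of actions. The derivative of this payoff is expected output. Expected output, in turn, is bounded in terms of the firm's equilibrium profit, because she could have offered that piece rate. One integration then bounds the regret for every technology, whether or not the firm hires. No reduction, chain of actions or optimisation over technologies is needed. For the lower bound, we fix one cost curve in advance and ask only whether the regulation allows some contract below the optimal rate.

Appendix~\ref{app:proof} contains the whole proof. Appendix~\ref{app:replies}, on which the proof does not depend, covers a weaker notion of equilibrium.

\paragraph{Related literature.} The model and the theorem belong to \citet{DG}. So does our cost curve, which is a member of the families in their Lemmas 2 and 3. Binary technologies that leave the principal indifferent across bonuses appear earlier in \citet{GGSS}.

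The tools behind the upper bound are also known. \citet{DRT} study the agent's payoff across linear contracts to compare profit with first-best surplus. \citet{PT}, who report simultaneous work by Kambhampati, Toikka and Vohra, combine the envelope formula with the weight $1/(1-s)$ on slopes $s$ to find robustly optimal random contracts. The same weight describes the regret-minimising random price of \citet{BS}.

Closest in spirit is the analysis of monopoly regulation by \citet{GS}, who bound lost surplus by the area under a constant-revenue demand curve. Their price cap is $\bar v/(2-a)$, where $\bar v$ is the highest consumer value and $a$ is the weight on profit. At $\bar v=1$ and $a=1/\alpha$, this is exactly the share of output that the optimal minimum piece rate leaves to the firm. Their regulator can also pay subsidies, and we use none of their results. Our contribution is to show that these one-dimensional arguments suffice for the regulation of arbitrary contracts.

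\section{Model}

We restate the model of \citet{DG}, writing $c$ for the cost of effort. A regulator (they) oversees the contract between a firm (she) and a worker (he).

\paragraph{Technologies.} Fix $\bar y>0$.\footnote{If $\bar y=0$, every equilibrium payoff and every regret is zero, and the theorem is trivial.} An \emph{action} $(c,F)$ consists of a cost $c\geq0$ and a distribution $F$ of output on $\mathbb{R}_+$ with mean $\mu_F\leq\bar y$. A \emph{technology} $\T=(k,\A)$ consists of a production cost $k\geq0$ and a nonempty compact set $\A$ of actions, where distributions carry the total variation norm. We write $B_\mu$ for the distribution on $\{0,\bar y\}$ with mean $\mu$.

\paragraph{Contracts and regulations.} A \emph{contract} is a measurable function $w$ with $0\leq w(y)\leq y$ for all $y\geq0$, and $\mathbb{C}_0$ is the set of contracts. A \emph{regulation} is a set $\C\subset\mathbb{C}_0$ that is closed in the product topology. The \emph{linear contract} $s\in[0,1]$ pays $sy$.

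\paragraph{Timing.} After the regulator has fixed $\C$, the firm and the worker learn $\T$. The firm either stays out or offers some $w\in\C$. The worker either refuses the offer or accepts it and picks an action in $\A$.

\paragraph{Payoffs.} If no contract is signed, both parties get zero. Otherwise the firm's profit is $\E_F[y-w(y)]-k$ and the worker's surplus is $\E_F[w(y)]-c$. A contract \emph{implements} an action if that action maximises the worker's surplus over $\A$ and makes it nonnegative. The firm's value is
\begin{equation}\label{eq:firm}
\Pi(\C,\T)=\sup\Big(\{0\}\cup\big\{\E_F[y-w(y)]-k \,:\, w\in\C \text{ implements } (c,F)\big\}\Big).
\end{equation}
Let $\Sigma(\C,\T)$ be the set of subgame perfect equilibria of the contracting game. The worker's ties are resolved in the firm's favour, so she earns $\Pi(\C,\T)$ in equilibrium. His surplus in the equilibrium $\sigma$ is $WS(\C,\T,\sigma)$.

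\paragraph{Regulator's regret.} The regulator values profit plus $\alpha\geq1$ times the worker's surplus. Their informed payoff $V(\T)$ is the supremum of
\[
\E_F[y-w(y)]-k+\alpha\big(\E_F[w(y)]-c\big)
\]
over all $w\in\mathbb{C}_0$ and $(c,F)\in\A$ such that $w$ implements $(c,F)$ and profit is nonnegative. It is zero if there is no such pair. Their \emph{regret} is
\[
R(\C,\T)=\sup_{\sigma\in\Sigma(\C,\T)}\big\{V(\T)-\Pi(\C,\T)-\alpha\, WS(\C,\T,\sigma)\big\}.
\]

\paragraph{Regulator's objective.} A regulation is \emph{optimal} if it minimises the worst-case regret $WCR(\C)=\sup_{\T}R(\C,\T)$.

\section{Optimal Regulation}

\subsection{Main Result}

\begin{theorem}[\citealp{DG}, Theorem 1]\label{thm:main}
Define $\ell^\star_\alpha=\dfrac{\alpha-1}{2\alpha-1}$ and
\begin{align}
\bar R&=\min_{\ell\in[0,1/2]}\ \max\Big\{\alpha e^{\frac{2\ell-1}{1-\ell}}(1-\ell)\bar y,\ \alpha e^{-\frac1\alpha}(1-\ell)\bar y\Big\},\label{eq:Rbar}\\
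\C^\star_\alpha&=\big\{w\in\mathbb{C}_0 \,:\, w(y)\geq\ell^\star_\alpha\, y\text{ for all }y\geq0\big\}.\notag
\end{align}
\begin{enumerate}[(i)]
\item Every regulation $\C$ has $WCR(\C)\geq\bar R$.
\item $WCR(\C^\star_\alpha)=\bar R$. In particular, $\C^\star_\alpha$ is optimal.
\end{enumerate}
\end{theorem}

\subsection{Proof Sketch}

Under the linear contract $s$, the worker in effect buys his own output from the firm at the unit price $1-s$. The expected output $\mu(s)$ that he chooses is his demand, and his payoff $U(s)$ is consumer surplus. A minimum piece rate $\ell$ is then a price cap of $1-\ell$.

\paragraph{Step 1: The lower bound.} We choose effort costs so that demand is unit elastic between the slope $\ell=\ell^\star_\alpha$ and a higher slope $b$. No slope above $\ell$ then brings the firm more revenue than a constant $p=\bar R/\alpha$. If the regulation forbids all lower slopes, a production cost of $p$ keeps the firm out. If it allows a lower slope, adding a constant to all effort costs lets the firm use that slope to take the whole realised surplus. The regret is at least $\alpha p$ in both cases.

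\paragraph{Step 2: The upper bound.} Under $\C^\star_\alpha$, the firm could offer any linear contract $s\geq\ell$. Whatever she actually offers, demand therefore lies below the hyperbola $(\Pi+k)/(1-s)$. The slope $b$ is chosen so that the area under this hyperbola between $\ell$ and $b$ is $(\Pi+k)/\alpha$. The minimum rate controls the initial value $U(\ell)$, and together these facts show that the regulator gets at least $\alpha(U(b)-k)$. Raising the slope from $b$ to $1$ gives the worker all the output and adds at most $(1-b)\bar y=p$ to his payoff. So an informed regulator gets at most $\alpha p$ more.

\subsection{Taking Stock}

The proof of the upper bound uses two properties of $\C^\star_\alpha$: every authorised contract pays at least $\ell^\star_\alpha y$, and the linear contracts between $\ell^\star_\alpha$ and $b$ are authorised. It thus also proves the following.

\begin{corollary}
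Let $b=1-e^{-1/\alpha}(1-\ell^\star_\alpha)$. Any regulation $\C\subset\C^\star_\alpha$ that contains every linear contract $s\in[\ell^\star_\alpha,b]$ is optimal.
\end{corollary}

This is the interval of slopes that appears in the necessary condition of \citet[Theorem 2(iii)]{DG}.

\section{Concluding Remarks}

Although the regulator chooses among arbitrary sets of contracts, the proof only examines one-dimensional objects. A regulation enters the lower bound only through its payments at $\bar y$. A technology enters the upper bound only through its production cost and the worker's replies to linear contracts. Exit and surplus extraction are covered by one inequality because the optimal rate solves $\alpha\ell=(\alpha-1)(1-\ell)$. At that rate, the worker's weighted share of a unit of output equals the regulator's gain from transferring the firm's share to him.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

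Substituting $t=1/(1-\ell)\in[1,2]$ turns the two terms in \eqref{eq:Rbar} into $\alpha\bar y\,e^{t-2}/t$ and $\alpha\bar y\,e^{-1/\alpha}/t$. The first increases in $t$ and the second decreases. The minimum is therefore attained where they meet, at $t=2-1/\alpha$, that is, at $\ell=\ell^\star_\alpha$. From now on, let
\[
\ell=\ell^\star_\alpha,\qquad m=e^{-1/\alpha}\bar y,\qquad p=(1-\ell)m,\qquad b=1-p/\bar y.
\]
Then $0\leq\ell<b<1$, and
\begin{equation}\label{eq:constants}
\bar R=\alpha p,\qquad \alpha\ell=(\alpha-1)(1-\ell),\qquad \ln\frac{1-\ell}{1-b}=\ln\frac{\bar y}{m}=\frac1\alpha.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} (i)}

For $k\in[0,p]$ and $c_0\in[0,m-k]$, consider the technology $\T$ with production cost $k$ and the compact set of actions
\[
\big\{(c(\mu),B_\mu):\mu\in[m,\bar y]\big\},\qquad c(\mu)=c_0+\int_m^\mu\Big(1-\frac px\Big)\,dx.
\]
Since $w(0)=0$, a contract $w$ pays $s\mu$ in expectation, where $s=w(\bar y)/\bar y$ is its \emph{slope}. The marginal cost $1-p/\mu$ rises strictly from $\ell$ to $b$. So the worker's unique best action is $\mu=m$ if $s\leq\ell$, is $\mu=p/(1-s)$ if $\ell\leq s\leq b$, and is $\mu=\bar y$ if $s\geq b$. If he accepts, the firm's revenue net of wages satisfies
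\begin{equation}\label{eq:revenue}
(1-s)\mu=(1-s)m\quad\text{if }s\leq\ell,\qquad\qquad (1-s)\mu\leq p\quad\text{if }s\geq\ell.
\end{equation}
An informed regulator can use the linear contract $1-k/\bar y\geq b$. The worker then chooses $\mu=\bar y$, the firm breaks even, and the worker gets $\bar y-k-c(\bar y)=m-k-c_0+p/\alpha\geq0$. Hence
\begin{equation}\label{eq:informed}
V(\T)\geq\alpha(m-k-c_0)+p.
\end{equation}
Now fix a regulation $\C$.

\medskip
\noindent a) \emph{No contract in $\C$ has slope below $\ell$.} Take $k=p$ and $c_0=0$. By \eqref{eq:revenue}, no offer yields a positive profit, so staying out is an equilibrium. By \eqref{eq:informed} and \eqref{eq:constants},
\[
R(\C,\T)\geq\alpha(m-p)+p=\alpha\ell m+p=(\alpha-1)p+p=\bar R.
\]

\noindent b) \emph{Some $w_0\in\C$ has slope $s_0<\ell$.} Take $k=0$ and $c_0=s_0m$. The worker refuses any slope $s<s_0$, since his best action gives him $(s-s_0)m<0$. He accepts $w_0$ with zero surplus, and the firm then earns $(1-s_0)m>p$. By \eqref{eq:revenue}, no higher slope earns her more. So offering $w_0$ is an equilibrium, and by \eqref{eq:informed},
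\[
R(\C,\T)\geq\alpha(1-s_0)m+p-(1-s_0)m\geq(\alpha-1)p+p=\bar R.
\]
In both cases, $WCR(\C)\geq\bar R$. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}\label{app:upper}

Fix a technology $\T=(k,\A)$ and an equilibrium $\sigma\in\Sigma(\C^\star_\alpha,\T)$, with payoffs $\Pi\geq0$ and $WS\geq0$. Given part (i), it suffices to show that $V(\T)\leq\Pi+\alpha WS+\bar R$.

Every linear contract $s\in[\ell,b]$ is authorised, so $\sigma$ specifies a best reply to it. Let $U(s)$ be the worker's payoff and $\mu(s)$ the expected output under this reply, both being zero if he refuses. For $s<t$, he could answer either offer as he answers the other, so
\[
(t-s)\mu(s)\leq U(t)-U(s)\leq(t-s)\mu(t).
\]
Thus $\mu$ is nondecreasing, and $U(b)-U(\ell)$ lies between its lower and upper Riemann sums for every partition of $[\ell,b]$. This gives the envelope formula
\begin{equation}\label{eq:envelope}
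U(b)=U(\ell)+\int_\ell^b\mu(s)\,ds.
\end{equation}
The firm does not gain by offering $s$, so
\begin{equation}\label{eq:deviation}
(1-s)\mu(s)\leq\Pi+k\qquad\text{for all }s\in[\ell,b].
\end{equation}
(If the worker refuses $s$, the left-hand side is zero.) Next,
\begin{equation}\label{eq:floor}
\alpha U(\ell)\leq\alpha WS+(\alpha-1)k.
\end{equation}
Indeed, if a contract is signed in $\sigma$, it pays at least $\ell y$, so $WS\geq U(\ell)$. If none is signed, then $\Pi=0$. As effort costs are nonnegative, \eqref{eq:constants} and \eqref{eq:deviation} then give
\[
\alpha U(\ell)\leq\alpha\ell\,\mu(\ell)=(\alpha-1)(1-\ell)\mu(\ell)\leq(\alpha-1)k.
\]
By \eqref{eq:constants}, $\alpha\int_\ell^b ds/(1-s)=1$. Substituting \eqref{eq:deviation} and \eqref{eq:floor} into \eqref{eq:envelope} therefore yields
\[
\alpha U(b)\leq\alpha WS+(\alpha-1)k+(\Pi+k)=\Pi+\alpha WS+\alpha k.
\]
Finally, take any contract and action $(c,F)$ available to the informed regulator. Profit is nonnegative and $\alpha\geq1$, so their payoff is at most
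\begin{align*}
\alpha(\mu_F-c-k)&=\alpha(b\mu_F-c)+\alpha(1-b)\mu_F-\alpha k\\
&\leq\alpha U(b)+\alpha p-\alpha k\\
&\leq\Pi+\alpha WS+\bar R.
\end{align*}
The last expression is nonnegative, so it also bounds $V(\T)$ when no such pair exists. \qed

\section{Existence of Best Replies}\label{app:replies}

When outputs are unbounded, compactness in total variation does not ensure that every contract has a best reply. If an authorised contract has none, $\Sigma$ is empty and the technology does not enter the worst case. One may prefer to count such technologies, by calling any solution of the firm's problem \eqref{eq:firm} an equilibrium. Theorem~\ref{thm:main} remains true under this reading.

Part (i) is unaffected. For part (ii), let $u(w)=\sup_{(c,F)\in\A}\{\E_F[w(y)]-c\}$, and redefine $U(s)=\max\{0,\sup_{(c,F)\in\A}(s\mu_F-c)\}$ for $s\in\mathbb{R}$. This function is convex and nondecreasing, with $U(0)=0$. Let $\mu(s)$ be its left derivative for $s>\ell$, and let $\mu(\ell)=\lim_{s\downarrow\ell}\mu(s)$. Convexity gives \eqref{eq:envelope} and $U(\ell)\leq\ell\mu(\ell)$. So the only step of Appendix~\ref{app:upper} that needs a new argument is \eqref{eq:deviation}, and it is enough to treat $s\in(\ell,b]$ with $U(s)>0$.

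\paragraph{Step 1: A nearby contract has a best action.} Fix $\varepsilon\in(0,s-\ell)$ and let $w_0(y)=sy$. For $j\geq1$, set
\[
w_j(y)=w_{j-1}(y)-\varepsilon2^{-j}\,y\,\mathbf{1}_{\{y>M_j\}},
\]
with $M_j$ so large that $u(w_j)\geq u(w_{j-1})-4^{-j}$. This is possible because a nearly optimal action for $w_{j-1}$ has a finite mean. The limit $w$ satisfies $(s-\varepsilon)y\leq w(y)\leq sy$, so it is authorised. Also $0\leq u(w_j)-u(w)\leq\varepsilon2^{-j}\bar y$, which implies $u(w)\geq u(w_{j-1})-2\cdot4^{-j}$ for every $j$. Since $w\leq w_j$, every action satisfies
\[
\E_F[w(y)]-c\leq u(w)+2\cdot4^{-j}-\varepsilon2^{-j}\,\E_F\big[y\mathbf{1}_{\{y>M_j\}}\big].
\]
Along a maximising sequence $(c_n,F_n)$ for $w$, we thus have $\limsup_n\E_{F_n}[y\mathbf{1}_{\{y>M_j\}}]\leq2^{1-j}/\varepsilon$. Pass to a subsequence that converges to some $(c,F)\in\A$. As $w$ is bounded on $[0,M_j]$, we get $u(w)\leq\E_F[w(y)]-c+2^{1-j}/\varepsilon$ for every $j$. So $(c,F)$ is a best action for $w$.

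\paragraph{Step 2: The firm can offer it.} For small $\varepsilon$, we have $s\mu_F-c\geq u(w)\geq U(s)-\varepsilon\bar y>0$, so $w$ implements $(c,F)$. For any $h>0$, we also have $U(s-h)\geq(s-h)\mu_F-c\geq U(s)-\varepsilon\bar y-h\mu_F$. Hence
\[
\Pi+k\geq(1-s)\mu_F\geq(1-s)\,\frac{U(s)-U(s-h)-\varepsilon\bar y}{h}.
\]
Letting $\varepsilon\to0$ and then $h\to0$ gives \eqref{eq:deviation}. \qed

\end{document}
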